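\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Symmetric powers and finite dimensionality]{Symmetric powers of spectral triples and finite dimensionality in equivariant $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Dom}{\mathfrak{Dom}\,}
\newcommand{\dG}{d\Gamma}
\newcommand{\cH}{\mathcal{H}}
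\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Tr}{\textnormal{Tr}}

\begin{document}

\begin{abstract}
Using the algebraic formula for the unbounded Kasparov product, we show that Fredholm representations of an arbitrary countable group $G$ satisfy the Schur identities of finite dimensional virtual representations. For every $x\in KK^{G}(\C,\C)$, the Schur functions $s_{\lambda}(x)$ tend to zero as the largest square in the diagram $\lambda$ grows. In particular they eventually annihilate any given $K$-theory class of any full or reduced crossed product by $G$. It follows that the zeta function of $x$ is rational at every continuous character of Kasparov's ring, with degree bounded by the eigenvalue counting function of any spectral triple representing $x$. No summability condition and no hypothesis on $G$ is needed.
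\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
An even spectral triple for the algebra $\C G$ of a countable group $G$ consists of a unitary representation of $G$ on a graded Hilbert space $H$, and an odd selfadjoint operator $D$ with compact resolvent, for which all commutators $[D,g]$ are bounded. The homotopy classes of these objects form Kasparov's ring \cite{Kas}
\[R(G):=KK^{G}(\C,\C).\]
It acts on the $K$-theory of all crossed products by $G$. For finite groups it is the representation ring, and for groups with the Haagerup property it is the equivariant $K$-theory of the classifying space for proper actions \cite{HK}. There is no such description in general. Property (T) produces $K$-theory classes which do not come from the classifying space, and such classes occur in reduced crossed products as well \cite{HLS}. According to the recent preprint \cite{OAI}, they even occur in reduced group $C^{*}$-algebras.\newline

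The advantage of unbounded cycles is that they can be multiplied by a formula. This was observed by Baaj and Julg \cite{BJ} for the external product, where the formula is $D\otimes 1+1\otimes D'$. Mesland \cite{Mes} obtained the formula $S\otimes 1+1\otimes_{\nabla}T$ for the internal product, and with it a category of correspondences between spectral triples. Later work has concentrated on the range of validity of this formula \cite{KL,MR} and on recovering the $KK$-groups from unbounded cycles \cite{Kaad,DM}. Here we use the formula to prove a general theorem about the product itself.\newline

The theorem is suggested by the analogy between $KK$-cycles and the correspondences of algebraic geometry \cite{CCM}. A central conjecture on motives, due to Kimura \cite{Kim} and O'Sullivan, says that they are finite dimensional. It implies that each motive is annihilated by all Schur functors whose diagram contains a sufficiently large square. This property, \emph{Schur finiteness}, is the one by which Deligne \cite{Del} characterizes categories of super representations. It implies in turn that Kapranov's zeta function \cite{Kap}, the generating series of the symmetric powers, becomes rational over every field. The property is not formal: the zeta function can be irrational over the Grothendieck ring of varieties \cite{LL}.

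The main topic of this paper is the corresponding statement for $R(G)$. The $n$-fold product of a spectral triple with itself restricts to the symmetric tensors, and this gives operations $\sigma^{n}$ on $R(G)$. For a partition $\lambda$ we put
\[s_{\lambda}(x):=\det\big(\sigma^{\lambda_{i}-i+j}(x)\big).\]
This is the class of the Schur functor of $\lambda$, applied to any spectral triple representing $x$. For $F\subset G$ finite and $\e>0$, let $I(F,\e)$ be the set of classes of spectral triples with $D^{2}\geq 1$ and $\|[D,g]\|<\e$ for $g\in F$. These sets are ideals, and they define a topology on $R(G)$. We write $N_{D}(\mu)$ for the number of eigenvalues of $|D|$ below $\mu$, counted with multiplicity.

\begin{thm}[\ref{main}, \ref{annihilate}] Let $G$ be a countable group and $x\in R(G)$ the class of $(H,D)$. Let $F\subset G$ be finite and $\e>0$. Choose $\mu>0$ with $3\|[D,g]\|<\e\mu$ for $g\in F$, and put $d:=\max\{1,8N_{D}(\mu)\}$. Then
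\[s_{\lambda}(x)\in I(F,\e)\qquad\textnormal{whenever }\lambda_{d}\geq 4d^{4}.\]
Consequently, if $y$ is a $K$-theory class of a full or reduced crossed product $B\rtimes G$, then $s_{\lambda}(x)\cdot y=0$ for all $\lambda$ containing a sufficiently large square.
\end{thm}

Although $H$ is infinite dimensional, the class $x$ therefore has finitely many eigenvalues at each continuous point of the spectrum of $R(G)$. Denote the Adams operations by $\psi^{n}$.

\begin{thm}[\ref{rational}] Let $\chi:R(G)\rightarrow k$ be a continuous homomorphism to an algebraically closed field with the discrete topology. For every $x\in R(G)$ there are finitely many $\alpha_{i},\beta_{j}\in k$ such that
\[\sum_{n\geq 0}\chi(\sigma^{n}x)t^{n}=\frac{\prod_{j}(1-\beta_{j}t)}{\prod_{i}(1-\alpha_{i}t)},\qquad \chi(\psi^{n}x)=\sum_{i}\alpha_{i}^{n}-\sum_{j}\beta_{j}^{n}.\]
\end{thm}

The proof rests on the exclusion principle. A tensor which is antisymmetric in $d$ of its entries cannot be built from fewer than $d$ even eigenvectors of $D^{2}$, and this should push the spectrum of the product operator away from zero. The difficulty is that the commutators with $G$ may grow like $|\lambda|^{\frac{1}{2}}$, whereas a long first row need not contribute anything to the spectral gap. We therefore replace the Schur functor by a different cycle in the same class. It has one symmetric power for each row, and the operator on a row of length $n$ is given the weight $n^{-\frac{1}{2}}$. This makes the commutator bound independent of the lengths of the rows, but it destroys the antisymmetry. The antisymmetry is restored by adding a $G$-invariant Koszul operator. Long rows then behave like unit vectors in $H$, the Koszul operator forces these vectors to be nearly orthogonal, and an operator form of Bessel's inequality produces the gap.\newline

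Several ingredients are classical. Power operations go back to Atiyah \cite{At}, and no novelty is claimed for their construction in section 2. The realization of the Jacobi--Trudi determinant by a complex belongs to the work of Kostant \cite{Kos} and Zelevinsky \cite{Zel}, and the scaling of the rows is that of the mean field limit for bosons \cite{Hepp}. Schur finiteness in $\lambda$-rings was studied by Mazza and Weibel \cite{MW}. The ideals $I(F,\e)$ are an unbounded variant of the neighbourhoods of zero in \cite{Dad} and \cite{WY}. The closest precursor of the theorem is the vanishing of determinantal characteristic classes for families of Fredholm operators with small kernels \cite{Kosch}. For classes $y$ coming from a finite complex over $BG$, the conclusion can also be obtained from the finite dimensionality of that complex. What is new is that it holds for all classes.

The result has limits which should be stated. The size of the square must depend on $(F,\e)$, as example \ref{nonuniform} shows. We do not obtain a decomposition of $x$ into an even and an odd part in Kimura's sense, and no new case of the Baum--Connes conjecture is claimed.\newline

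The paper is organized as follows. Section 1 reviews unbounded cycles for groups and introduces the ideals $I(F,\e)$. Section 2 sets up second quantization and the power operations. In section 3 we construct the Koszul cycle and prove that it has a spectral gap. The theorems above are deduced in section 4. An appendix contains a lemma on Hankel determinants.

\section{Unbounded Fredholm representations}
Throughout, $G$ is a countable discrete group. Hilbert spaces and $C^{*}$-algebras are separable, and inner products are linear in the second variable. Tensor products and commutators are graded.

\subsection{Cycles and their products}
\begin{definition} A \emph{$G$-cycle} $(H,D)$ is a $\Z/2$-graded Hilbert space $H$ with a representation of $G$ by even unitaries, together with an odd selfadjoint operator $D$ with compact resolvent, such that each $g\in G$ preserves $\Dom D$ and
\[b_{D}(g):=gDg^{-1}-D\]
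is bounded. A \emph{homotopy} of $G$-cycles is defined in the same way, with a countably generated $C^{*}$-module over $C[0,1]$ in place of $H$ and with $D$ regular.
\end{definition}

The operator $b_{D}(g)$ is odd and selfadjoint, and $\|b_{D}(g)\|=\|[D,g]\|$. The bounded transform associates to a $G$-cycle a class $[H,D]$ in $KK(C^{*}(G),\C)=R(G)$. This class does not change when $D$ is multiplied by a positive number, or when a bounded odd selfadjoint operator is added to it. Reversing the grading changes its sign.

\begin{theorem}[\cite{BJ,DM}]\label{homotopy} Every element of $R(G)$ is the class of a $G$-cycle. Two $G$-cycles have the same class if and only if they are connected by a chain of homotopies.
\end{theorem}

This is \cite[Theorem B]{DM}, in the version for a fixed countably generated dense subalgebra, applied to $\C G\subset C^{*}(G)$. In that paper $1\in G$ is allowed to act as a projection $p\neq 1$. Since $[D,p]$ is bounded, one may compress cycles and homotopies by $p$, which gives the statement above.

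\begin{theorem}[\cite{BJ}]\label{product} Let $(H,D)$ and $(H',D')$ be $G$-cycles. The operator $D\otimes 1+1\otimes D'$ is essentially selfadjoint on the algebraic tensor product of the domains. For the diagonal action, its closure makes $H\otimes H'$ into a $G$-cycle of class $[H,D]\cdot[H',D']$.
\end{theorem}

The two summands anticommute, so the square of the product operator is $D^{2}\otimes 1+1\otimes D'^{2}$. The same formula defines the external product of cycles on $C^{*}$-modules.

\subsection{Almost degenerate cycles}
A cycle whose operator is invertible and $G$-invariant represents zero. We consider the approximate version of this condition.

\begin{definition} Let $F\subset G$ be finite and $\e>0$. A $G$-cycle $(H,D)$ is \emph{$(F,\e)$-degenerate} if $D^{2}\geq 1$ and $\|b_{D}(g)\|<\e$ for all $g\in F$. The set of classes of such cycles is denoted $I(F,\e)$.
\end{definition}

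\begin{lemma}\label{ideal} $I(F,\e)$ is an ideal in $R(G)$.
\end{lemma}
\begin{proof} The condition is preserved by direct sums and by reversing the grading. Let $(H,D)$ be $(F,\e)$-degenerate and $(H',D')$ arbitrary. For $s>0$ the operator $D_{s}:=D\otimes 1+s(1\otimes D')$ represents the product. It satisfies $D_{s}^{2}\geq 1$ and
\[\|b_{D_{s}}(g)\|\leq\|b_{D}(g)\|+s\|b_{D'}(g)\|,\]
which is less than $\e$ for all $g\in F$ when $s$ is small.
\end{proof}

We give $R(G)$ the topology in which these ideals form a basis of neighbourhoods of zero. Thus a homomorphism to a discrete ring is continuous when it vanishes on some $I(F,\e)$.

\subsection{The action on crossed products}
Let $B$ be a $G$-$C^{*}$-algebra, and $A=B\rtimes G$ either the full or the reduced crossed product. Kasparov's descent homomorphism \cite{Kas} makes $K_{*}(A)$ into an $R(G)$-module, naturally in $B$. The class $[H,D]$ acts through the $(A,A)$-cycle $(H\otimes A,D\otimes 1)$, whose left action is
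\[\rho(bu_{g})=g\otimes bu_{g}.\]

\begin{proposition}\label{discrete} For each $y\in K_{*}(B\rtimes G)$ there are $F$ and $\e$ with $I(F,\e)\cdot y=0$.
\end{proposition}
\begin{proof} By suspending and adjoining a unit we may assume that $B$ is unital and that $y$ is the class of a projection in $M_{k}(A)$. Replacing it by a nearby projection, we may assume that it is the positive spectral projection $p$ of an invertible selfadjoint element $a=\sum_{g\in F}a_{g}u_{g}$, with $F$ finite and $a_{g}\in M_{k}(B)$.

Let $(H,D)$ be $(F,\e)$-degenerate, and write $D$ also for the induced operator on $\cE:=H\otimes A^{k}$. Then $\rho(a)$ preserves $\Dom D$ and $\|[D,\rho(a)]\|\leq\e\sum\|a_{g}\|$. Writing $p$ as a contour integral of the resolvent of $a$, we find that $P:=\rho(p)$ preserves $\Dom D$ and that $\|[D,P]\|\leq C\e$, where $C$ depends only on $a$. The class $[H,D]\cdot y$ is the index of $PDP$ on $P\cE$. Now $D^{2}\geq 1$, and
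\[\|D-PDP-(1-P)D(1-P)\|=\|[D,P]\|\leq C\e.\]
For $\e<C^{-1}$ the operator $PDP$ is therefore invertible, and its index is zero.
\end{proof}

\section{Symmetric powers}
The operator in theorem \ref{product} is symmetric in its two factors. The symmetric groups therefore act on the powers of a cycle, commuting with the operator. We describe the resulting operations in the language of second quantization.

\subsection{Second quantization}
Let $V$ be a graded Hilbert space. The group $\mathfrak{S}_{n}$ acts on $V^{\otimes n}$ with Koszul signs. We denote the invariant subspace by $S^{n}V$ and put $SV:=\bigoplus_{n\geq 0}S^{n}V$. For homogeneous $u,v\in V$ the creation and annihilation operators on $SV$ satisfy
\[[a(u),a^{*}(v)]=\langle u,v\rangle,\qquad [a(u),a(v)]=0.\]
These are commutation relations for even vectors and anticommutation relations for odd ones. In particular $a^{*}(v)a(v)\leq 1$ when $v$ is an odd unit vector.

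For a homogeneous operator $T$ in $V$, let $\dG(T)$ be the operator which acts on $S^{n}V$ as the sum of the $n$ copies of $T$. In terms of a homogeneous orthonormal basis, $\dG(T)=\sum_{v}a^{*}(Tv)a(v)$. The map $\dG$ preserves adjoints and positivity, and
\begin{equation}\label{lie}[\dG(T),\dG(T')]=\dG([T,T']).\end{equation}
As a special case,
\begin{equation}\label{oddsquare}\dG(T)^{2}=\dG(T^{2})\qquad\textnormal{for odd }T.\end{equation}
For unbounded operators we use these identities only on the algebraic symmetric powers of a subspace which is invariant under the operators involved and their adjoints.

\subsection{Power operations}
Let $(H,D)$ be a $G$-cycle. Its $n$-fold product with itself commutes with $\mathfrak{S}_{n}$, so it restricts to a $G$-cycle $(S^{n}H,\dG(D))$.

\begin{proposition}\label{sigma} The class $\sigma^{n}(x):=[S^{n}H,\dG(D)]$ depends only on $x=[H,D]$. We have $\sigma^{0}(x)=1$, $\sigma^{1}(x)=x$ and
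\[\sigma^{n}(x+x')=\sum_{i+j=n}\sigma^{i}(x)\sigma^{j}(x').\]
\end{proposition}
\begin{proof} Let $(\cE,D)$ be a homotopy. Its $n$-fold external product is a cycle over $C([0,1]^{n})$. Restricting to the diagonal of the cube gives a homotopy on the $n$-th tensor power of $\cE$ over $C[0,1]$. On this module $\mathfrak{S}_{n}$ acts by even unitaries which commute with $G$ and with the operator. The invariant submodule is a homotopy between the symmetric powers of the endpoints. The first statement now follows from theorem \ref{homotopy}. The sum formula follows from theorem \ref{product} and the isomorphism $S(H\oplus H')\cong SH\otimes SH'$.
\end{proof}

Let $\Lambda=\Z[h_{1},h_{2},\dots]$ be the ring of symmetric functions, where the $h_{n}$ are the complete symmetric functions \cite{Mac}. Set $h_{0}=1$ and $h_{n}=0$ for $n<0$. Each $x\in R(G)$ determines a ring homomorphism
\[\Lambda\rightarrow R(G),\qquad f\mapsto f(x),\qquad h_{n}(x):=\sigma^{n}(x).\]
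The images of the power sums are the \emph{Adams operations} $\psi^{n}(x)$. The images of the Schur functions have the expected meaning.

\begin{proposition} Let $\lambda$ be a partition of $N$ and $V_{\lambda}$ the corresponding irreducible representation of $\mathfrak{S}_{N}$. Then $s_{\lambda}(x)$ is the class of the product operator on $\Hom_{\mathfrak{S}_{N}}(V_{\lambda},H^{\otimes N})$.
\end{proposition}
\begin{proof} The class of $\Hom_{\mathfrak{S}_{N}}(V,H^{\otimes N})$ is additive in $V$. If $V$ is induced from the trivial representation of $\mathfrak{S}_{n_{1}}\times\cdots\times\mathfrak{S}_{n_{r}}$, this class is $\prod\sigma^{n_{i}}(x)$, and the Frobenius characteristic of $V$ is $\prod h_{n_{i}}$. These representations span the representation ring of $\mathfrak{S}_{N}$, and $V_{\lambda}$ has characteristic $s_{\lambda}$ \cite[I.7]{Mac}.
\end{proof}

\subsection{Determinants}
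For any $n=(n_{1},\dots,n_{d})\in\Z^{d}$, not necessarily decreasing, define
\[s_{n}:=\det(h_{n_{i}-i+j})_{1\leq i,j\leq d}\in\Lambda.\]
For partitions this is the Schur function, by the Jacobi--Trudi formula. Let $L:\Z[z_{1}^{\pm1},\dots,z_{d}^{\pm1}]\rightarrow\Lambda$ be the additive map with $L(z^{m})=h_{m_{1}}\cdots h_{m_{d}}$. Vandermonde's identity gives
\begin{equation}\label{JT}s_{n}=L\big(z^{n}\det(z_{i}^{j-i})\big)=L\Big(z^{n}\prod_{i<j}\Big(1-\frac{z_{i}}{z_{j}}\Big)\Big).\end{equation}
The next lemma reduces the study of all large diagrams to those with a fixed number of long rows.

\begin{lemma}\label{laplace} Let $d,K\geq 1$. If $\lambda$ is a partition with $\lambda_{d}\geq K$, then $s_{\lambda}$ lies in the ideal of $\Lambda$ generated by the $s_{n}$ with $n\in\Z^{d}$ and all $n_{i}\geq K$.
\end{lemma}
\begin{proof} Expand the Jacobi--Trudi determinant of $\lambda$ along its first $d$ rows. This places $s_{\lambda}$ in the ideal generated by the minors
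\[\det(h_{\lambda_{i}-i+j_{k}})_{1\leq i,k\leq d}=L\big(z^{\bar{\lambda}}\det(z_{i}^{j_{k}-i})\big),\qquad 1\leq j_{1}<\cdots<j_{d},\]
where $\bar{\lambda}=(\lambda_{1},\dots,\lambda_{d})$. The alternating polynomial $\det(z_{i}^{j_{k}-1})$ is divisible in $\Z[z_{1},\dots,z_{d}]$ by $\det(z_{i}^{k-1})$. Hence $\det(z_{i}^{j_{k}-i})=p(z)\det(z_{i}^{k-i})$ for a polynomial $p$ with integer coefficients. By \eqref{JT} the minor is an integral combination of elements $s_{\bar{\lambda}+\beta}$, with all $\beta_{i}\geq 0$.
\end{proof}

\section{The Koszul cycle}
We now construct a representative of $s_{n}(x)$ whose spectral gap is large compared to its commutators. In this section we fix a $G$-cycle $(H,D)$ of class $x$, an integer $d\geq 1$, and $n\in\Z^{d}$ such that
\[n_{i}\geq K:=4d^{4}\qquad\textnormal{for all }i.\]
No upper bound is imposed on the $n_{i}$ or on their ratios.

\subsection{Weighted products}
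Let $\epsilon_{1},\dots,\epsilon_{d}$ be the standard basis of the evenly graded space $\C^{d}$, and $e_{ij}$ the matrix units. The group $G$ acts on
\[S(H\otimes\C^{d})=\bigoplus_{m\in\N^{d}}\cH_{m},\qquad\cH_{m}\cong S^{m_{1}}H\otimes\cdots\otimes S^{m_{d}}H.\]
Put $w_{i}:=n_{i}^{-\frac{1}{2}}$ and $W:=\sum w_{i}e_{ii}$, and define
\[D_{W}:=\dG(D\otimes W),\qquad X_{ij}:=w_{i}w_{j}\,\dG(1\otimes e_{ij}).\]
On $\cH_{m}$, the operator $D_{W}$ is the product of the cycles $(S^{m_{i}}H,w_{i}\dG(D))$. Thus
\begin{equation}\label{weightclass}[\cH_{m},D_{W}]=\sigma^{m_{1}}(x)\cdots\sigma^{m_{d}}(x).\end{equation}
The $X_{ij}$ are even, commute with $G$, and map $\cH_{m}$ to $\cH_{m+\epsilon_{i}-\epsilon_{j}}$. Moreover $X_{ij}^{*}=X_{ji}$.

Choose a homogeneous orthonormal basis $\{f\}$ of $H$ with $D^{2}f=\mu_{f}^{2}f$ and $\mu_{f}\geq 0$. Its algebraic span $H_{0}$ is invariant under $D$. Vectors in the algebraic symmetric algebra of $H_{0}\otimes\C^{d}$ will be called \emph{finite}. They form a core for $D_{W}$ in each $\cH_{m}$, and the algebraic identities below are to be read on finite vectors. With
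\[a_{f,i}:=w_{i}\,a(f\otimes\epsilon_{i}),\qquad\nu_{f}:=\sum_{i}a_{f,i}^{*}a_{f,i},\]
equation \eqref{oddsquare} gives
\begin{equation}\label{modes}X_{ij}=\sum_{f}a_{f,i}^{*}a_{f,j},\qquad D_{W}^{2}=\dG(D^{2}\otimes W^{2})=\sum_{f}\mu_{f}^{2}\nu_{f}.\end{equation}

We call $m\in\N^{d}$ \emph{admissible} if $|m_{i}-n_{i}|\leq d-1$ for all $i$. Since $K\geq 4d$, an admissible $m$ satisfies
\begin{equation}\label{ratios}\frac{3}{4}\leq\frac{m_{i}}{n_{i}}\leq\frac{m_{i}+1}{n_{i}}\leq\frac{5}{4},\qquad\textnormal{and we have}\qquad\kappa:=\sum_{i}\frac{1}{n_{i}}\leq\frac{1}{4}.\end{equation}

\begin{lemma}\label{estimates} Let $m$ be admissible and $\xi\in\cH_{m}$ a finite vector. Then
\begin{enumerate}
\item $\|b_{D_{W}}(g)\xi\|^{2}\leq\frac{5}{4}d\,\|b_{D}(g)\|^{2}\|\xi\|^{2}$ for all $g\in G$;
\item $\|X_{ij}\xi\|\leq\frac{5}{4}\|\xi\|$;
\item $\|[X_{ij},X_{kl}]\xi\|\leq\frac{5}{2K}\|\xi\|$;
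\item $\|[D_{W},X_{ij}]\xi\|\leq\frac{1}{K}\|D_{W}\xi\|$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) We have $b_{D_{W}}(g)=\dG(b_{D}(g)\otimes W)$. By \eqref{oddsquare} its square is $\dG(b_{D}(g)^{2}\otimes W^{2})$, which on $\cH_{m}$ is at most $\|b_{D}(g)\|^{2}\sum m_{i}/n_{i}$.

(2) The operator $X_{ii}$ acts on $\cH_{m}$ as the scalar $m_{i}/n_{i}$. Let $i\neq j$ and $N=\sum m_{k}$, and view $\cH_{m}$ inside $H^{\otimes N}\otimes(\C^{d})^{\otimes N}$. The operator $\dG(1\otimes e_{ij})$ acts on the second factor only, which has a basis of words in the letters $1,\dots,d$. From the words of weight $m$ to those of weight $m+\epsilon_{i}-\epsilon_{j}$ it is given by a matrix of zeros and ones, with $m_{j}$ ones in each column and $m_{i}+1$ in each row. Its norm is therefore at most $((m_{i}+1)m_{j})^{\frac{1}{2}}$, and \eqref{ratios} applies.

(3) By \eqref{lie}, $[X_{ij},X_{kl}]=\delta_{jk}n_{j}^{-1}X_{il}-\delta_{li}n_{i}^{-1}X_{kj}$. Now use (2).

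(4) By \eqref{lie}, $[D_{W},X_{ij}]=(w_{i}-w_{j})Y$, where $Y:=w_{i}w_{j}\,\dG(D\otimes e_{ij})$. We may assume $i\neq j$. As $Y$ is odd,
\[Y^{*}Y+YY^{*}=w_{i}^{2}w_{j}^{2}\,\dG\big(D^{2}\otimes(e_{ii}+e_{jj})\big)\leq\frac{1}{K}\dG(D^{2}\otimes W^{2})=\frac{1}{K}D_{W}^{2}.\]
So $\|Y\xi\|\leq K^{-\frac{1}{2}}\|D_{W}\xi\|$. Finally $|w_{i}-w_{j}|\leq K^{-\frac{1}{2}}$.
\end{proof}

\subsection{A Bessel inequality}
By \eqref{modes}, the matrix $(X_{ij})$ can be thought of as the Gram matrix of $d$ vectors with coordinates $a_{f,i}$. The quadratic form
\[q(\xi):=\sum_{i\neq j}\|X_{ij}\xi\|^{2}\]
measures their failure to be orthogonal. If the vectors were orthonormal, Bessel's inequality would give $\nu_{f}\leq 1$. The following substitute has constants which do not depend on $d$, and this is what the proof of the gap requires.

\begin{proposition}\label{bessel} Let $m$ be admissible and $\xi\in\cH_{m}$ a finite vector. For every basis vector $f$,
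\[\langle\xi,\nu_{f}\xi\rangle\leq 2\|\xi\|^{2}+\tfrac{1}{2}q(\xi).\]
\end{proposition}
\begin{proof} If $f$ is odd, then $\nu_{f}\leq\kappa\leq\frac{1}{4}$. Suppose $f$ is even and write $a_{i}:=a_{f,i}$, so that $[a_{i},a_{j}^{*}]=\delta_{ij}n_{j}^{-1}$. Put
\[\nu:=\sum_{j}a_{j}a_{j}^{*}=\nu_{f}+\kappa,\qquad Z:=\sum_{i,j}\langle a_{i}^{*}\xi,X_{ij}a_{j}^{*}\xi\rangle.\]
We estimate $Z$ in two ways. Inserting \eqref{modes} and keeping only the term $f'=f$ gives
\[Z=\sum_{f'}\Big\|\sum_{j}a_{f',j}a_{j}^{*}\xi\Big\|^{2}\geq\|\nu\xi\|^{2}.\]
On the other hand $X_{ij}a_{j}^{*}=a_{j}^{*}X_{ij}+n_{j}^{-1}a_{i}^{*}$ for all $i$ and $j$, whence
\[Z=\kappa\langle\xi,\nu\xi\rangle+\sum_{i}\frac{m_{i}}{n_{i}}\langle\xi,a_{i}a_{i}^{*}\xi\rangle+\sum_{i\neq j}\langle a_{j}a_{i}^{*}\xi,X_{ij}\xi\rangle.\]
By \eqref{ratios}, the first two terms add up to at most $\frac{3}{2}\langle\xi,\nu\xi\rangle$. The positive operators $a_{i}a_{i}^{*}$ and $a_{j}^{*}a_{j}$ all commute, and $a_{j}^{*}a_{j}\leq a_{j}a_{j}^{*}$. Therefore
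\[\sum_{i\neq j}\|a_{j}a_{i}^{*}\xi\|^{2}=\sum_{i\neq j}\langle\xi,a_{i}a_{i}^{*}\,a_{j}^{*}a_{j}\xi\rangle\leq\|\nu\xi\|^{2}.\]
The Cauchy--Schwarz inequality now yields
\[\|\nu\xi\|^{2}\leq Z\leq\tfrac{3}{2}\|\xi\|\|\nu\xi\|+\|\nu\xi\|\,q(\xi)^{\frac{1}{2}}.\]
Thus $\|\nu\xi\|\leq\frac{3}{2}\|\xi\|+q(\xi)^{\frac{1}{2}}$, and
\[\langle\xi,\nu_{f}\xi\rangle\leq\|\xi\|\|\nu\xi\|\leq\tfrac{3}{2}\|\xi\|^{2}+\|\xi\|\,q(\xi)^{\frac{1}{2}}\leq 2\|\xi\|^{2}+\tfrac{1}{2}q(\xi).\qedhere\]
\end{proof}

\begin{corollary}\label{energy} Let $\mu>0$ be such that $8N_{D}(\mu)\leq d$. For $m$ admissible and $\xi\in\cH_{m}$ finite,
\[\|D_{W}\xi\|^{2}\geq\frac{\mu^{2}d}{16}\big(8\|\xi\|^{2}-q(\xi)\big).\]
\end{corollary}
\begin{proof} On $\cH_{m}$ we have $\sum_{f}\nu_{f}=\sum_{i}m_{i}/n_{i}\geq\frac{3}{4}d$. At most $d/8$ basis vectors satisfy $\mu_{f}<\mu$. By \eqref{modes} and proposition \ref{bessel},
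\[\|D_{W}\xi\|^{2}\geq\mu^{2}\sum_{\mu_{f}\geq\mu}\langle\xi,\nu_{f}\xi\rangle\geq\mu^{2}\Big(\frac{3d}{4}\|\xi\|^{2}-\frac{d}{8}\big(2\|\xi\|^{2}+\tfrac{1}{2}q(\xi)\big)\Big).\qedhere\]
\end{proof}

\subsection{The Koszul operator}
It remains to supply the term $q(\xi)$ by an operator which commutes with $G$. The alternating signs in \eqref{JT} make this possible.

Let $\Phi$ be the set of pairs $\phi=(i,j)$ with $1\leq i<j\leq d$, and write $X_{\phi}:=X_{ij}$. The exterior algebra of $\C^{\Phi}$, with its usual grading and the trivial $G$-action, has an orthonormal basis $\{\omega_{J}\}_{J\subset\Phi}$. Denote the operators of exterior multiplication by $\theta_{\phi}$. They satisfy
\[\theta_{\phi}\theta_{\psi}+\theta_{\psi}\theta_{\phi}=0,\qquad\theta_{\phi}\theta_{\psi}^{*}+\theta_{\psi}^{*}\theta_{\phi}=\delta_{\phi\psi}.\]
On the graded tensor product of the exterior algebra with $S(H\otimes\C^{d})$ they commute with the $X_{ij}$ and anticommute with $D_{W}$. In this tensor product we consider the subspace
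\[\cK:=\bigoplus_{J\subset\Phi}\omega_{J}\otimes\cH_{n(J)},\qquad n(J):=n+\sum_{(i,j)\in J}(\epsilon_{i}-\epsilon_{j}).\]
Each index occurs in $d-1$ pairs, so every $n(J)$ is admissible. The summands are orthogonal, and the operators $X_{ij}$, $D_{W}$ and $b_{D_{W}}(g)$ preserve the label $J$. Hence lemma \ref{estimates} and corollary \ref{energy} hold for all finite vectors in $\cK$.

\begin{definition} The \emph{Koszul operator} is $Q:=\partial+\partial^{*}$, where $\partial:=\sum_{\phi\in\Phi}\theta_{\phi}X_{\phi}$.
\end{definition}

The operator $Q$ maps $\cK$ to itself. It is odd, selfadjoint and $G$-invariant, and it is bounded on $\cK$ by lemma \ref{estimates}.

\begin{proposition}\label{class} For every real $t$, the pair $(\cK,D_{W}+tQ)$ is a $G$-cycle of class $s_{n}(x)$.
\end{proposition}
\begin{proof} As $Q$ is bounded we may take $t=0$. By \eqref{weightclass} the class is then
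\[\sum_{J\subset\Phi}(-1)^{|J|}\prod_{i}\sigma^{n(J)_{i}}(x),\]
and by \eqref{JT} this is $s_{n}(x)$.
\end{proof}

\begin{lemma}\label{koszul} For a finite unit vector $\xi\in\cK$,
\[\|Q\xi\|^{2}\geq\tfrac{1}{2}q(\xi)-\frac{2d^{4}}{K},\qquad|\langle\xi,(D_{W}Q+QD_{W})\xi\rangle|\leq\frac{d^{2}}{K}\|D_{W}\xi\|.\]
\end{lemma}
\begin{proof} The relations for the $\theta_{\phi}$ give
\[\partial^{2}=\tfrac{1}{2}\sum_{\phi,\psi}\theta_{\phi}\theta_{\psi}[X_{\phi},X_{\psi}],\qquad\partial\partial^{*}+\partial^{*}\partial=\sum_{\phi}X_{\phi}^{*}X_{\phi}+\sum_{\phi,\psi}\theta_{\phi}\theta_{\psi}^{*}[X_{\phi},X_{\psi}^{*}],\]
and we also have
\[\sum_{\phi}X_{\phi}^{*}X_{\phi}=\tfrac{1}{2}\sum_{i\neq j}X_{ij}^{*}X_{ij}-\tfrac{1}{2}\sum_{\phi}[X_{\phi},X_{\phi}^{*}].\]
Insert these in $\|Q\xi\|^{2}=\langle\xi,(\partial\partial^{*}+\partial^{*}\partial)\xi\rangle+2\,\textnormal{Re}\langle\xi,\partial^{2}\xi\rangle$. By lemma \ref{estimates}(3) and $|\Phi|\leq d^{2}/2$, the commutators contribute at most
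\[\big(2|\Phi|^{2}+\tfrac{1}{2}|\Phi|\big)\frac{5}{2K}\leq\frac{3d^{4}}{4}\cdot\frac{5}{2K}\leq\frac{2d^{4}}{K}\]
in absolute value. This proves the first inequality. Next,
\[D_{W}\partial+\partial D_{W}=-\sum_{\phi}\theta_{\phi}[D_{W},X_{\phi}],\]
and $\langle\xi,(D_{W}Q+QD_{W})\xi\rangle$ is twice the real part of the expectation of this operator. By lemma \ref{estimates}(4) it is bounded by $2|\Phi|K^{-1}\|D_{W}\xi\|$.
\end{proof}

\subsection{The spectral gap}
We can now combine the estimates.

\begin{theorem}\label{gap} Let $(H,D)$ be a $G$-cycle of class $x$, let $\mu>0$, and let $d\geq\max\{1,8N_{D}(\mu)\}$. If $n\in\Z^{d}$ satisfies $n_{i}\geq 4d^{4}$ for all $i$, then $s_{n}(x)$ is represented by a $G$-cycle $(\cK,\cD)$ with
\[\cD^{2}\geq 1,\qquad\|b_{\cD}(g)\|\leq\frac{3}{\mu}\|b_{D}(g)\|\quad\textnormal{for all }g\in G.\]
\end{theorem}
\begin{proof} Let $t>0$ be given by $t^{2}=\mu^{2}d/16$, and let $\xi\in\cK$ be a finite unit vector. By lemma \ref{koszul},
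\[\begin{split}\|(D_{W}+tQ)\xi\|^{2}&\geq\|D_{W}\xi\|^{2}+t^{2}\Big(\tfrac{1}{2}q(\xi)-\frac{2d^{4}}{K}\Big)-\frac{td^{2}}{K}\|D_{W}\xi\|\\
&\geq\tfrac{1}{2}\|D_{W}\xi\|^{2}+t^{2}\Big(\tfrac{1}{2}q(\xi)-\frac{2d^{4}}{K}-\frac{d^{4}}{2K^{2}}\Big).\end{split}\]
By corollary \ref{energy}, $\frac{1}{2}\|D_{W}\xi\|^{2}\geq t^{2}(4-\frac{1}{2}q(\xi))$. The terms $q(\xi)$ cancel, and as $K=4d^{4}$ we obtain
\[\|(D_{W}+tQ)\xi\|^{2}\geq t^{2}\big(4-\tfrac{1}{2}-\tfrac{1}{32}\big)\geq 3t^{2}.\]
The finite vectors form a core, so $\cD:=(3t^{2})^{-\frac{1}{2}}(D_{W}+tQ)$ satisfies $\cD^{2}\geq 1$. By proposition \ref{class} it represents $s_{n}(x)$. Since $Q$ commutes with $G$, lemma \ref{estimates}(1) gives
\[\|b_{\cD}(g)\|^{2}\leq\frac{1}{3t^{2}}\cdot\frac{5d}{4}\|b_{D}(g)\|^{2}=\frac{20}{3\mu^{2}}\|b_{D}(g)\|^{2}.\qedhere\]
\end{proof}

\begin{remark} The operator $\cD$ does not depend on $G$. The estimate holds simultaneously for all even unitaries which preserve $\Dom D$ and have bounded commutator with $D$. It applies in particular to the unitary group of the algebra of any unital even spectral triple, and to actions of locally compact groups.
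\end{remark}

\section{Finite dimensionality}
The results announced in the introduction follow from theorem \ref{gap} by algebra. We first treat the ring $R(G)$ and its modules, and then its characters.

\subsection{Schur finiteness}
\begin{theorem}\label{main} Let $x\in R(G)$ be the class of $(H,D)$, let $F\subset G$ be finite and $\e>0$. Choose $\mu>0$ with $3\|[D,g]\|<\e\mu$ for all $g\in F$, and put $d:=\max\{1,8N_{D}(\mu)\}$. Then $s_{\lambda}(x)\in I(F,\e)$ for every partition $\lambda$ with $\lambda_{d}\geq 4d^{4}$.
\end{theorem}
\begin{proof} By lemma \ref{ideal}, the set $\{f\in\Lambda:f(x)\in I(F,\e)\}$ is an ideal. By theorem \ref{gap} it contains $s_{n}$ for every $n\in\Z^{d}$ with all $n_{i}\geq 4d^{4}$. Now apply lemma \ref{laplace}.
\end{proof}

The condition on $\lambda$ holds as soon as its diagram contains a square of side $4d^{4}$. Together with proposition \ref{discrete} this gives the following.

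\begin{corollary}\label{annihilate} Let $B\rtimes G$ be a full or reduced crossed product, $y\in K_{*}(B\rtimes G)$ and $x\in R(G)$. There is an $r$ such that $s_{\lambda}(x)\cdot y=0$ for every $\lambda$ containing the $r\times r$ square.
\end{corollary}

The power sums are algebraically independent in $\Lambda$. On a Fredholm representation they are not, up to any given precision.

\begin{corollary} For all $x$, $F$ and $\e$ there are an $r$ and a nonzero polynomial $P$ with integer coefficients such that $P(\psi^{1}x,\dots,\psi^{r}x)\in I(F,\e)$.
\end{corollary}
\begin{proof} The Schur functions whose diagrams contain a given rectangle span an ideal of $\Lambda$, and the quotient embeds in a polynomial ring over $\Z$ in finitely many variables \cite[\S4]{MW}. If $r$ exceeds the number of variables, the first $r$ power sums are algebraically dependent in the quotient.
\end{proof}

\subsection{Zeta functions}
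The \emph{zeta function} of $x\in R(G)$ is the series
\[\zeta(x,t):=\sum_{n\geq 0}\sigma^{n}(x)t^{n}\in R(G)[[t]].\]
By proposition \ref{sigma} it turns sums into products. Newton's identities give $t\zeta'/\zeta=\sum_{n\geq 1}\psi^{n}(x)t^{n}$.

\begin{theorem}\label{rational} Let $k$ be an algebraically closed field and $\chi:R(G)\rightarrow k$ a ring homomorphism which vanishes on $I(F,\e)$. Let $x$, $D$ and $\mu$ be as in theorem \ref{main}. Then there are $\alpha_{1},\dots,\alpha_{a},\beta_{1},\dots,\beta_{b}\in k$, with $a,b\leq 8N_{D}(\mu)$, such that
\[\chi(\zeta(x,t))=\frac{\prod_{j}(1-\beta_{j}t)}{\prod_{i}(1-\alpha_{i}t)},\qquad\chi(\psi^{n}x)=\sum_{i}\alpha_{i}^{n}-\sum_{j}\beta_{j}^{n}\quad(n\geq 1).\]
\end{theorem}
\begin{proof} Put $c_{n}:=\chi(\sigma^{n}x)$. Reversing the order of the rows shows that
\[\det(c_{n+i+j})_{0\leq i,j<d}=\pm\chi(s_{\lambda}(x)),\]
where $\lambda$ is the rectangle with $d$ rows of length $n+d-1$. By theorem \ref{main} this vanishes for all large $n$. By lemma \ref{hankel}, $\chi(\zeta(x,t))$ is a rational function whose reduced denominator has degree less than $d$. The class $-x$ is represented by the same operator with the opposite grading, and $\zeta(-x,t)=\zeta(x,t)^{-1}$. So the reduced numerator has degree less than $d$ as well. The series has constant term $1$, and factoring gives the first formula. The second is its logarithmic derivative.
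\end{proof}

The degrees of $\chi(\zeta(x,t))$ depend only on the class $x$. The theorem can therefore also be read as a lower bound for the counting function of every spectral triple in that class.

\begin{corollary} Let $V\subset K_{*}(B\rtimes G)\otimes\C$ be a finite dimensional subspace which is invariant under $R(G)$. For every $x\in R(G)$ the series
\[\sum_{n\geq 0}\Tr(\sigma^{n}(x)|V)\,t^{n}\qquad\textnormal{and}\qquad\sum_{n\geq 1}\Tr(\psi^{n}(x)|V)\,t^{n}\]
are rational.
\end{corollary}
\begin{proof} By proposition \ref{discrete}, $V$ is annihilated by some $I(F,\e)$. As $R(G)$ is commutative, its action on $V$ can be put in triangular form. The diagonal entries are continuous characters, and the trace is their sum.
\end{proof}

\subsection{Examples}
An element $g\in G$ of finite order defines a character $\chi_{g}:R(G)\rightarrow\C$, by restricting to the cyclic group generated by $g$ and evaluating the virtual character at $g$. In this case the $\alpha_{i}$ and $\beta_{j}$ are the eigenvalues of $g$ in a virtual representation. The interest of theorem \ref{rational} lies in the existence of other characters.

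\begin{example} Suppose $G$ has a $\gamma$-element in the sense of \cite{Kas}, and that $(1-\gamma)y\neq 0$ for some $y\in K_{*}(B\rtimes G)$. This happens for the Kazhdan projection in $C^{*}(G)$ when $G$ is an infinite lattice with property (T) in a connected Lie group. Choose a maximal ideal containing the annihilator of $(1-\gamma)y$. By proposition \ref{discrete} the quotient map is a continuous character. It sends the idempotent $\gamma$ to $0$, whereas $\chi_{g}(\gamma)=1$ for all $g$ of finite order. Every Fredholm representation has a finite set of eigenvalues at this character too.
\end{example}

The dependence of $d$ on $(F,\e)$ cannot be removed.

\begin{example}\label{nonuniform} Let $G=\bigoplus_{j\geq 1}\Z/2$, with generators $g_{j}$. Let $H$ be the sum of graded planes $H_{j}=\C\oplus\C$. Let $g_{j}$ act by $-1$ on the even part of $H_{j}$ and trivially elsewhere, and put
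\[D:=\bigoplus_{j}\begin{pmatrix}0&j\\ j&0\end{pmatrix}.\]
This is a $G$-cycle, since each $b_{D}(g)$ has finite rank. Denote its class by $x$. For $g=g_{1}\cdots g_{r}$, the restriction of $x$ to the group generated by $g$ is $r(\textnormal{sgn}-1)$, so that
\[\chi_{g}(\zeta(x,t))=\Big(\frac{1-t}{1+t}\Big)^{r}.\]
These degrees are unbounded. By lemma \ref{hankel}, there is no square such that $s_{\lambda}(x)=0$ in $R(G)$ for all $\lambda$ containing it.
\end{example}

\appendix
\section{Hankel determinants}
The following criterion goes back to Kronecker and Borel. We include the proof because the bound on the degree is used in section 4.

\begin{applemma}\label{hankel} Let $c_{n}$ be a sequence in a field, and put $\Delta_{d}(n):=\det(c_{n+i+j})_{0\leq i,j<d}$. If $\Delta_{d}(n)=0$ for all large $n$, then $\sum c_{n}t^{n}$ is a rational function whose reduced denominator has degree less than $d$.
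\end{applemma}
\begin{proof} We may take $d\geq 1$ minimal with this property. If $d=1$ the series is a polynomial. Let $d\geq 2$ and $\Delta_{d}(n)=0$ for $n\geq n_{0}$. With $\Delta_{0}=1$, Sylvester's identity reads
\[\Delta_{d}(n)\Delta_{d-2}(n+2)=\Delta_{d-1}(n)\Delta_{d-1}(n+2)-\Delta_{d-1}(n+1)^{2}.\]
Thus if $\Delta_{d-1}(n)$ vanishes for one $n\geq n_{0}$, it vanishes for all larger $n$. By minimality, $\Delta_{d-1}(n)\neq 0$ for all $n\geq n_{0}$.

Consider the vectors $(c_{n},\dots,c_{n+d-1})$ for $n\geq n_{0}$. Any $d-1$ consecutive ones are independent, and any $d$ consecutive ones are dependent. Hence they all lie in one hyperplane, say $\sum_{j<d}p_{j}c_{n+j}=0$ for $n\geq n_{0}$. The product of the series with the nonzero polynomial $\sum_{j<d}p_{j}t^{d-1-j}$ is then a polynomial.
\end{proof}

\begin{thebibliography}{99}
\bibitem{At} M.~F.~Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford \textbf{17} (1966).
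\bibitem{BJ} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^{*}$-modules hilbertiens}, C. R. Acad. Sci. Paris \textbf{296} (1983).
\bibitem{CCM} A.~Connes, C.~Consani and M.~Marcolli, \emph{Noncommutative geometry and motives: the thermodynamics of endomotives}, Adv. Math. \textbf{214} (2007).
\bibitem{Dad} M.~Dadarlat, \emph{On the topology of the Kasparov groups and its applications}, J. Funct. Anal. \textbf{228} (2005).
\bibitem{Del} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002).
\bibitem{DM} K.~van den Dungen and B.~Mesland, \emph{Homotopy equivalence in unbounded $KK$-theory}, Ann. $K$-Theory \textbf{5} (2020), arXiv:1907.04049.
\bibitem{Hepp} K.~Hepp, \emph{The classical limit for quantum mechanical correlation functions}, Comm. Math. Phys. \textbf{35} (1974).
\bibitem{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001).
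\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002).
\bibitem{Kaad} J.~Kaad, \emph{On the unbounded picture of $KK$-theory}, SIGMA \textbf{16} (2020).
\bibitem{KL} J.~Kaad and M.~Lesch, \emph{Spectral flow and the unbounded Kasparov product}, Adv. Math. \textbf{248} (2013).
\bibitem{Kap} M.~Kapranov, \emph{The elliptic curve in the $S$-duality theory and Eisenstein series for Kac--Moody groups}, arXiv:math/0001005.
\bibitem{Kas} G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988).
\bibitem{Kim} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005).
\bibitem{Kosch} U.~Koschorke, \emph{Infinite dimensional $K$-theory and characteristic classes of Fredholm bundle maps}, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970.
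\bibitem{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961).
\bibitem{LL} M.~Larsen and V.~Lunts, \emph{Rationality criteria for motivic zeta functions}, Compos. Math. \textbf{140} (2004).
\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.
\bibitem{MW} C.~Mazza and C.~Weibel, \emph{Schur-finiteness in $\lambda$-rings}, J. Algebra \textbf{374} (2013), arXiv:1011.1444.
\bibitem{Mes} B.~Mesland, \emph{Unbounded bivariant $K$-theory and correspondences in noncommutative geometry}, J. Reine Angew. Math. \textbf{691} (2014).
\bibitem{MR} B.~Mesland and A.~Rennie, \emph{Nonunital spectral triples and metric completeness in unbounded $KK$-theory}, J. Funct. Anal. \textbf{271} (2016).
\bibitem{OAI} OpenAI, \emph{An irrational-trace counterexample to reduced Baum--Connes}, preprint, 2026, github.com/openai/math.
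\bibitem{WY} R.~Willett and G.~Yu, \emph{Controlled $KK$-theory, and a Milnor exact sequence}, arXiv:2011.10906.
\bibitem{Zel} A.~Zelevinsky, \emph{Resolvents, dual pairs, and character formulas}, Funct. Anal. Appl. \textbf{21} (1987).
\end{thebibliography}

\end{document}
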